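\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\e}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\E}{E}
\let\P\relax
\DeclareMathOperator{\P}{P}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Exact Condition for Separating Source-Network Coding from Channel Coding in Wireline Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which point-to-point channels can be replaced by bit pipes in lossy source-network coding. The channels may have arbitrary alphabets and memory, and neither stationarity nor ergodicity is required of them. The sources may be any jointly stationary processes. For each channel we find the fastest bit pipe that it can always replace and the slowest bit pipe that can always replace it. The first rate is a streaming form of Shannon capacity. The second is an information rate with feedback, delayed by the length of the shortest cycle through the channel. Equality of these two rates is therefore necessary and sufficient for the channel to be equivalent to a bit pipe of positive rate. We also show that stationarity of the sources cannot be dropped, even for discrete memoryless channels.
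\end{abstract}

\section{Introduction}

Shannon's separation theorem \cite{Shannon} splits communication over a noisy link into two problems that interact through a single number, the capacity. The theorem extends to a broad class of sources and channels \cite{Vembu}. It does not extend to all multiuser systems: on a multiple access channel, for example, the dependence between two sources can be worth preserving \cite{CES}. Wireline networks, whose edges are independent point-to-point channels, behave better. Jalali and Effros \cite{JE10} showed that, for i.i.d.\ sources and discrete memoryless channels (DMCs), the achievable distortions do not change when a channel is replaced by a bit pipe of the same capacity. They also sketched an extension to mixing sources.

This paper finds the exact condition on a channel under which such a replacement is valid. We attach to an arbitrary causal channel $W$ a streaming capacity $C(W)$ and information rates $I_g(W)$, where $g$ is a feedback delay. Let $g_e$ be the length of the shortest directed cycle through edge $e$. Theorem~\ref{thm:main} shows that, for every stationary source, a wireline network performs at least as well as the network of bit pipes of rates $C(W_e)$, and no better than the network of bit pipes of rates $I_{g_e}(W_e)$. Theorem~\ref{thm:tight} shows that neither rate can be improved for any channel. Hence $W$ is equivalent to a bit pipe of positive rate $R$ in all networks if and only if $C(W)=I_2(W)=R$. The condition holds for memoryless channels with general alphabets and for modulo-additive channels with stationary ergodic noise. On edges that lie on no cycle, separation also holds for indecomposable finite-state channels and for colored Gaussian channels. Finally, Theorem~\ref{thm:nonstat} gives a nonstationary source for which two bit pipes achieve Hamming distortion zero, while two DMCs of much larger capacity cannot do better than distortion $1-\e$.

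The closest earlier results concern memoryless systems. Koetter, Effros and M\'edard \cite{KEM} proved the equivalence of channels and bit pipes for independent messages; see also Xiang and Kim \cite{XK}. Tian, Chen, Diggavi and Shamai \cite{Tian} obtained the lossy separation theorem for memoryless sources and channels independently of \cite{JE10}. The journal version \cite{JE15} of \cite{JE10} treats i.i.d.\ sources and adds lossless demands and white Gaussian noise. Kosut and Kliewer \cite{KK} showed that a feedback path can change the bit pipe equivalent to a compound channel, and that an arbitrarily varying channel may have no equivalent bit pipe. The shift here is to channels with arbitrary random memory, to sources that need not be mixing or ergodic, and from sufficient conditions to a characterization.

We borrow stacking from \cite{KEM} and the round-based view of network source codes from \cite{Tian}. Converses by channel simulation go back to \cite{BSST,Winter}, and we use the one-shot form of \cite{Harsha,LEG}. Three further steps are needed. A staggered schedule accommodates information flows that vary with time and with the ergodic component of the source. A stopping rule removes rare bursts of information. Two test networks show that the resulting bounds are exact.

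Sections~\ref{sec:not} and~\ref{sec:setup} fix the notation and the model. Section~\ref{sec:stack} develops the stacking tools. Section~\ref{sec:results} contains the three theorems, and the appendices prove two lemmas.

\section{Notation}\label{sec:not}

Alphabets are standard Borel spaces and all maps are measurable. Logarithms are binary. We write $x^t=(x_1,\ldots,x_t)$, which is empty for $t\le0$, and $\KL(P\|Q)$ for relative entropy. The symbol $dQ/dP$ denotes the density of the part of $Q$ that is absolutely continuous with respect to $P$, so that $\E_P[dQ/dP]\le1$. Densities of kernels are taken to be jointly measurable. Inequalities between matrices hold entrywise.

\section{The problem setup}\label{sec:setup}

\subsection{Channels, sources and codes}

A \emph{channel} $W$ is a sequence of kernels $W_t(\cdot|x^t,y^{t-1})$ on an output alphabet $\Yc$, together with sets $\Ac_n\subseteq\Xc^n$ of admissible input words. We assume that there is an idle letter which is admissible on its own and can be appended to any admissible word. An encoder is \emph{admissible} if its input word lies in $\Ac_n$ for all values of its arguments. This covers per-codeword power constraints. A \emph{bit pipe} of rate $R$ is the channel that delivers $\lfloor tR\rfloor-\lfloor(t-1)R\rfloor$ bits without error at time $t$.

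A network $\Nc$ is a finite directed graph without self-loops. Each edge $e$ in a set $\Ec$ carries a channel $W_e$ from its tail to its head. The remaining edges, if any, are \emph{ideal links}, which deliver one real number per step. Ideal links are never replaced, and we need them only to feed back outputs from infinite alphabets. The channels are independent. That is, $Y_{e,t}$ is a function of $(X_e^t,Y_e^{t-1})$ and a seed $\xi_{e,t}$, and the seeds are independent of each other and of the sources. Let $g_e\in\{2,3,\ldots,\infty\}$ be the length of the shortest directed cycle through $e$. For $\Rb=(R_e)_{e\in\Ec}$, the network $\Nc_\Rb$ is obtained by replacing each $W_e$ with a bit pipe of rate $R_e$.

Node $a$ observes a process $\{U^{(a)}_k\}_{k\ge1}$, and $U_k=(U_k^{(a)})_a$. Except in Section~\ref{sec:nonstat}, we assume that $\{U_k\}$ is stationary. Node $b$ reconstructs the source of node $a$ under a distortion measure satisfying
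\begin{equation}\label{eq:dist}
0\le d^{(a\to b)}(u,\hat u)\le\varphi(u)+\psi(\hat u),\qquad \E\varphi(U_1^{(a)})<\infty,
\end{equation}
for some finite nonnegative functions $\varphi,\psi$, which may depend on $(a,b)$. Bounded measures qualify, as does squared error for sources of finite variance. We fix a \emph{default letter} in each reconstruction alphabet. For any constant $c$, any event $A$ and any $\theta>0$, stationarity gives
\begin{equation}\label{eq:ui}
\E\Big[\ind_A\Big(c+\frac1L\sum_{k=1}^L\varphi(U^{(a)}_k)\Big)\Big]\le(c+\theta)\P(A)+\E\big(\varphi(U_1^{(a)})-\theta\big)^+ .
\end{equation}
The left side therefore vanishes as $\P(A)\to0$, uniformly in $L$.

A code of length $n$ and rate $\kappa>0$ acts on $L=\lceil\kappa n\rceil$ source symbols. At time $t$, each node computes its inputs from its own source block and from what it has received up to time $t-1$. The encoders are deterministic and admissible. After time $n$, each node computes its reconstructions from its source block and all that it has received. The distortion matrix of the code has entries $\frac1L\sum_k\E d^{(a\to b)}(U_k^{(a)},\hat U_k^{(a\to b)})$.

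Let $\Dc^-(\kappa,\Nc)$ be the set of finite matrices $\Db$ such that, for every $\e>0$, distortion at most $\Db+\e$ is achievable for all large $n$. Define $\Dc^+(\kappa,\Nc)$ in the same way with infinitely many $n$. When the two sets agree we write $\Dc(\kappa,\Nc)$. For DMCs a good code can be repeated, so both sets equal the region studied in \cite{JE10}.

\subsection{Two rates of a channel}

A rate $R$ is \emph{sustainable} on $W$ if the following holds for every $J\ge1$. Divide $JN$ channel uses into $J$ slots of length $N$, and let $M_1,\ldots,M_J$ be independent uniform messages of $\lfloor NR\rfloor$ bits each. There are admissible encoders, whose inputs in slot $j$ depend only on $M^j$, and decoders, which estimate $M_j$ from $Y^{jN}$, whose error probability vanishes as $N\to\infty$. The \emph{streaming capacity} $C(W)$ is the supremum of the sustainable rates. It is the usual capacity whenever a block code can be reused in every slot with the same error bound.

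For an integer $h\ge1$, let $M$ be uniform on $\{0,1\}^{nh}$, and define
\begin{equation}\label{eq:Ig}
I_{n,g}(h)=\sup I(M;Y^n),\qquad I_g(W)=\sup_{h\ge1}\ \limsup_{n\to\infty}\frac{I_{n,g}(h)}{n}.
\end{equation}
The first supremum is over admissible encoders $X_t=f_t(M,Y^{t-g})$, so $g=\infty$ means that there is no feedback. Fano's inequality gives
\[
C(W)\le I_\infty(W)\le\cdots\le I_3(W)\le I_2(W).
\]
For a bit pipe, all of these numbers equal its rate. If $\Yc$ is finite, then $I_g(W)$ is the limit superior of $\frac1n\sup\sum_{t\le n}I(X^t;Y_t|Y^{t-1})$, the maximal directed information \cite{Massey} per channel use with feedback delay $g$; see Appendix~A.

\section{Stacked protocols}\label{sec:stack}

A \emph{protocol} for $L$ source symbols runs for $J$ rounds. In every round, edge $e\in\Ec$ delivers $B_e$ bits and each ideal link delivers a real number. These are computed by the tail from its source block and from what it received in earlier rounds. Reconstructions are made after the last round. The \emph{load} on $e$ is $JB_e/L$. Let $\Pc(\kappa,\Rb)$ be the set of $\Db$ such that, for every $\e>0$, some deterministic protocol has distortion at most $\Db+\e$ and loads at most $(1+\e)R_e/\kappa$.

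To \emph{stack} protocols is to run them in parallel on consecutive source blocks, concatenating their messages in each round. Finitely many real numbers can be packed into one. By stationarity, stacking protocols with the same parameters preserves the loads and averages the distortion matrices.

\begin{lemma}\label{lem:cr}
Allowing the nodes to share randomness that is independent of the source does not enlarge $\Pc(\kappa,\Rb)$.
\end{lemma}
\begin{IEEEproof}
The distortion matrix of a randomized protocol is the mean of the matrices obtained by fixing the randomness. It is therefore a limit of rational convex combinations of these matrices. Stacking realizes each such combination.
\end{IEEEproof}

A \emph{variable-length protocol} may use shared randomness, and in round $t$ it sends on edge $e$ a word from a fixed prefix-free code. Let $\lambda_{e,t}$ be the length of this word. The next lemma shows that only the total length matters, and not its distribution over the rounds.

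\begin{lemma}\label{lem:stagger}
Let $\delta>0$ and $\alpha_e>0$. Suppose that a variable-length protocol with $n$ rounds for $L$ symbols satisfies, for all $e\in\Ec$,
\[
\E\Big[\sum_{t=1}^n\lambda_{e,t}\,\Big|\,U^L\Big]\le\alpha_e+\Gamma_e(U^L),\qquad \Gamma_e\ge0,\quad \E\Gamma_e\le\delta^2\alpha_e .
\]
Then there is a protocol with shared randomness and loads at most $(1+3\delta)\alpha_e/L$ that reproduces the outputs of executions of the given protocol on consecutive source blocks. The only exception is an event of probability at most $(|\Ec|+1)\delta$, on which some nodes output default letters instead.
\end{lemma}
\begin{IEEEproof}
Let execution $j$ use the $j$th source block and fresh shared randomness. The lengths $\lambda_{e,t}(j)$ are stationary in $j$ and integrable. By the $L^1$ ergodic theorem, for each fixed $i$ their average over $(i-1)M<j\le iM$ converges in $L^1$ as $M\to\infty$. The limit $\bar\lambda_{e,t}$ does not depend on $i$.

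Put $\Lambda_j=\sum_t\lambda_{e,t}(j)$. Given the whole source process $\mathbf U$, these variables are independent. Hence, for $\theta>0$, the variables $\min(\Lambda_j,\theta)-\E[\min(\Lambda_j,\theta)|\mathbf U]$ are centered, uncorrelated and bounded by $\theta$. It follows that
\[
\E\Big(\frac1M\sum_{j=1}^M\Lambda_j-\alpha_e\Big)^+\le\frac{\theta}{\sqrt M}+\delta^2\alpha_e+\E(\Lambda_1-\theta)^+ .
\]
Letting $M\to\infty$ and then $\theta\to\infty$, and using Markov's inequality, gives
\begin{equation}\label{eq:erg}
\P\Big(\sum_t\bar\lambda_{e,t}>(1+\delta)\alpha_e\Big)\le\delta .
\end{equation}

Now form $G$ batches of $M$ consecutive executions and stagger them: batch $i$ performs its round $t$ in round $i+t-1$ of the new protocol. Each of the $G+n-1$ new rounds contains each $t$ at most once. Thus the number of bits that it needs on $e$, divided by $M$, is at most $\sum_t\bar\lambda_{e,t}$ plus a term that vanishes in probability as $M\to\infty$. Allot $\lfloor(1+2\delta)M\alpha_e\rfloor$ bits and one flag bit to $e$ in each round. By \eqref{eq:erg}, for fixed $G$ and large $M$, the probability of any overflow is at most $(|\Ec|+1)\delta$.

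A node that meets an overflow, or has received a flag, raises the flag on all of its outgoing edges from then on. A node that receives a flag outputs default letters. Every other node sees exactly what it would have seen without the length limit. The load is at most $(1+n/G)((1+2\delta)\alpha_e+1/M)/L$, which meets the claimed bound when $G$ and then $M$ are large.
\end{IEEEproof}

\section{Replacing an arbitrary channel by a bit pipe}\label{sec:results}

\subsection{Stationary sources}

\begin{theorem}\label{thm:main}
Let the source be stationary, let $\kappa>0$, and let $0<R_e<\infty$ for all $e\in\Ec$. Then $\Dc(\kappa,\Nc_\Rb)$ is well defined, and the following hold.
\begin{itemize}
\item[i.] If $R_e\le C(W_e)$ for all $e$, then $\Dc(\kappa,\Nc_\Rb)\subseteq\Dc^-(\kappa,\Nc)$.
\item[ii.] If $R_e\ge I_{g_e}(W_e)$ for all $e$, then $\Dc^+(\kappa,\Nc)\subseteq\Dc(\kappa,\Nc_\Rb)$.
\end{itemize}
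In particular, if $C(W_e)=I_{g_e}(W_e)=R_e$ for all $e$, then $\Dc(\kappa,\Nc)=\Dc(\kappa,\Nc_\Rb)$.
\end{theorem}

\begin{IEEEproof}
We prove both inclusions with $\Pc(\kappa,\Rb)$ in place of $\Dc(\kappa,\Nc_\Rb)$. Applied to $\Nc_\Rb$ itself, they give $\Dc^-(\kappa,\Nc_\Rb)=\Dc^+(\kappa,\Nc_\Rb)=\Pc(\kappa,\Rb)$, and the theorem follows.

\medskip
\noindent i. \emph{Proof of $\Pc(\kappa,\Rb)\subseteq\Dc^-(\kappa,\Nc)$.}
Let $0<\e<1$. Take a $J$-round protocol for $L_0$ symbols with distortion at most $\Db+\e$ and loads at most $(1+\e)R_e/\kappa$. Replace every reconstruction letter with $\psi(\hat u)>\theta$ by the default letter. By \eqref{eq:dist} and dominated convergence, this adds at most $\e$ to the distortions when $\theta$ is large. All possible outputs now satisfy $\psi\le\theta$.

For block length $n$, put $N=\lfloor n/J\rfloor$ and stack $\lfloor(1-\e)\kappa JN/L_0\rfloor$ copies of the protocol. Each round then needs at most $(1-\e^2)NR_e$ bits on $e$. Choose a sustainable rate $R'_e>(1-\e^2)R_e$, and send round $j$ in slot $j$ of a code of that rate. Before encoding, extend each string with zeros to $\lfloor NR'_e\rfloor$ bits and add an independent uniform mask modulo two. After time $JN$, send idle letters.

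The masked strings of the error-free run of the protocol are independent and uniform, and they are independent of the seeds. If the channel codes are fed these strings, the probability of any decoding error tends to zero. When there is no such error, induction on $j$ shows that the actual run is the error-free run. Fix values of the masks for which the error probability is at most its average. By \eqref{eq:ui}, the errors add $o(1)$ to the distortions. A fraction $\e+o(1)$ of the source symbols is not covered by the stack, and default letters for these cost $O(\e)$. Since $\e$ is arbitrary, $\Db\in\Dc^-(\kappa,\Nc)$.

\medskip
\noindent ii. \emph{Proof of $\Dc^+(\kappa,\Nc)\subseteq\Pc(\kappa,\Rb)$.}
Fix $0<\eta<1$ and an integer $h\ge1$. Take a code of length $n$ with distortion at most $\Db+\eta$. We may choose $n$ as large as we wish in terms of $\eta$, $h$ and the channels. Put $T=2^{nh}$ and define the truncated divergence
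\[
\Delta(P\|Q)=1-\E_P\log\Big(\frac1T+\frac{dQ}{dP}\Big).
\]
By Jensen's inequality, $0\le\Delta\le1+nh$.

\emph{The encoder seen by one channel.}
Fix $e\in\Ec$, and let $\xi$ be the collection of seeds of all other channels. For a node $v$, let $\ell(v)$ be the length of a shortest directed path from the head of $e$ to $v$. By induction on $t$, what $v$ receives up to time $t$ is a function of $(U^L,\xi,Y_e^{t-\ell(v)})$. The tail of $e$ has $\ell=g_e-1$. Hence
\[
X_{e,t}=f_t(U^L,\xi,Y_e^{t-g_e})
\]
for an admissible encoder $f$. Let $P_{u,\xi}$ be the law of $Y_e^n$ given $U^L=u$ and $\xi$. The following lemma, proved in Appendix~A, supplies one reference law that serves all source blocks.

\begin{lemma}\label{lem:ref}
There are a law $Q$ on $\Yc_e^n$ and a function $\gamma_e\ge0$ with $\E\gamma_e(U^L)\le2/\eta$ such that, for almost every $u$,
\[
\E_\xi\,\Delta(P_{u,\xi}\|Q)\le(1+\eta)\big(I_{n,g_e}(h)+1\big)+\gamma_e(u).
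\]
\end{lemma}

Since $R_e>0$ and $R_e\ge I_{g_e}(W_e)$, for large $n$ this yields
\begin{equation}\label{eq:cost}
\E_\xi\,\Delta(P_{u,\xi}\|Q)+2+2\log n\le(1+\eta)^2nR_e+\gamma_e(u).
\end{equation}

\emph{Censoring.}
Factor $Q$ into kernels $Q_t(\cdot|y^{t-1})$. Dropping the subscript $e$ on the right, define
\[
Z_t=\prod_{s=1}^t\frac{dQ_s(\cdot|Y^{s-1})}{dW_s(\cdot|X^s,Y^{s-1})}(Y_s),\qquad
\tau_e=\min\{t\le n: Z_t<1/T\},
\]
with $\tau_e=\infty$ if there is no such $t$. Let $\bot$ be a new symbol. Given a past with $t\le\tau_e$, let $W'_t$ be the conditional law of the variable that equals $Y_t$ if $t<\tau_e$ and equals $\bot$ if $t=\tau_e$. This law is determined by $(X^t,Y^{t-1})$. Put $Q'_t=(1-1/n)Q_t+(1/n)\delta_\bot$, where $\delta_\bot$ is the point mass at $\bot$. The next lemma is proved in Appendix~B.

\begin{lemma}\label{lem:censor}
For $n\ge2$, conditionally on $U^L=u$ and $\xi$,
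\[
\E\sum_{t\le\min(\tau_e,n)}\KL(W'_t\|Q'_t)\le\Delta(P_{u,\xi}\|Q)+2+\log n,
\qquad
\P(\tau_e\le n)\le\frac{\Delta(P_{u,\xi}\|Q)+1}{nh}.
\]
\end{lemma}

Make this construction for every channel. From a run of the code we derive a \emph{censored run} as follows. An edge dies at time $\tau_e$, or one step after some edge entering its tail dies, whichever comes first. Ideal links die only in the second way. From the time an edge dies, its outputs are replaced by $\bot$. A node that receives $\bot$ outputs default letters. Every other node has seen its true observations and outputs its true reconstructions. By Lemma~\ref{lem:censor} and \eqref{eq:cost}, for large $n$,
\begin{equation}\label{eq:die}
\P(\text{some edge dies by time }n)\le\frac5h\sum_{e\in\Ec}R_e .
\end{equation}

The censored run can be generated step by step. Given the source and the censored past, the time-$t$ outputs of different channels are independent. The law $P'_t$ of the output of $e$ is $W'_t$ if $e$ has not yet died and its tail has not received $\bot$. Otherwise it is $\delta_\bot$. The tail can compute $P'_t$ if it knows the past outputs of $e$. Redefine $Q'_t=\delta_\bot$ once $e$ has output $\bot$, so that $Q'_t$ is a function of those past outputs and $P'_t\ll Q'_t$. A death of the second kind contributes $\KL(\delta_\bot\|Q'_t)=\log n$ once, and later steps contribute nothing. Lemma~\ref{lem:censor} and \eqref{eq:cost} therefore give
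\begin{equation}\label{eq:total}
\E\Big[\sum_{t=1}^n\KL(P'_t\|Q'_t)\,\Big|\,U^L=u\Big]\le(1+\eta)^2nR_e+\gamma_e(u).
\end{equation}

\emph{Simulation.}
We use the Poisson functional representation of Li and El Gamal \cite[proof of Theorem~1]{LEG}. Let $P\ll Q$, let $\tilde Y_1,\tilde Y_2,\ldots$ be i.i.d.\ with law $Q$, and let $t_1,t_2,\ldots$ be the arrival times of an independent unit-rate Poisson process. The index $K$ that minimizes $t_i/\frac{dP}{dQ}(\tilde Y_i)$ satisfies
\[
\tilde Y_K\sim P,\qquad \E\log K\le\KL(P\|Q)+2 .
\]
As $\sum_kk^{-1-\eta}<\infty$, Kraft's inequality provides a fixed prefix-free code for $K$ of mean length at most $(1+\eta)\KL(P\|Q)+c_\eta$, where $c_\eta$ depends only on $\eta$.

Generate $N$ censored runs in parallel on consecutive source blocks. In round $t$, on each channel, apply this representation with fresh shared randomness to the product of the $N$ laws $P'_t$ and the product of the $N$ laws $Q'_t$. The tail sends $K$, and both ends learn the $N$ simulated outputs. Both ends can thus compute the next reference law, and the tail can compute the next target law. Ideal links forward their censored symbols directly. Given the source, the $N$ layers are exactly independent censored runs.

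Choose $N$ so that $c_\eta\le\eta NR_e$ for all $e$. By \eqref{eq:total} and the bound $(1+\eta)^3\le1+7\eta$, the conditional mean of the total length on $e$ is at most $\alpha_e+\Gamma_e$, where
\[
\alpha_e=(1+8\eta)NnR_e,\qquad \E\Gamma_e\le4N/\eta ,
\]
and $\Gamma_e$ is twice the sum of $\gamma_e$ over the $N$ blocks. For large $n$ we have $4N/\eta\le\eta^2\alpha_e$. Lemma~\ref{lem:stagger} with $\delta=\eta$ then gives a protocol with loads at most $(1+3\eta)(1+8\eta)R_e/\kappa$.

On each source block, this protocol produces the reconstructions of the original code, except that default letters may appear on an event of probability at most $(5/h)\sum_eR_e+(|\Ec|+1)\eta$. By \eqref{eq:ui}, the resulting excess distortion vanishes as $\eta\to0$ and $h\to\infty$, uniformly in $n$. Lemma~\ref{lem:cr} now gives $\Db\in\Pc(\kappa,\Rb)$.
\end{IEEEproof}

A channel whose kernels ignore the input, such as a DMC of capacity zero, may be given $R_e=0$. In part i it is not used. In part ii its head generates its outputs locally, and it is never censored.

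\subsection{Optimality of the two rates}

\begin{theorem}\label{thm:tight}
Let $W$ be any channel, let $0<R<\infty$, and let $g\in\{2,3,\ldots,\infty\}$. In each case below, $\Nc$ consists of one copy of $W$ together with bit pipes and ideal links, and $\Nc'$ is obtained by replacing $W$ with a bit pipe of rate $R$. The source consists of i.i.d.\ fair bits, and the distortion measure is bounded.
\begin{itemize}
\item[i.] If $R>C(W)$, there are $\kappa$ and an acyclic $\Nc$ without ideal links such that $\Dc(\kappa,\Nc')\not\subseteq\Dc^-(\kappa,\Nc)$.
\item[ii.] If $R<I_g(W)$, there are $\kappa$ and $\Nc$, with $g_e=g$ on the edge carrying $W$, such that $\Dc^+(\kappa,\Nc)\not\subseteq\Dc(\kappa,\Nc')$. If $\Yc$ is finite, ideal links are not needed.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
\noindent i. Take the line $s\to a\to b\to z$, with $W$ in the middle and bit pipes of rate $R$ on the outer edges. Only $s$ observes the source, $z$ reconstructs it under Hamming distortion, and $\kappa=R$. Forwarding achieves distortion zero in the limit on $\Nc'$. We show that if zero distortion belongs to $\Dc^-(\kappa,\Nc)$, then $C(W)\ge R$.

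Fix $J$, and take codes of length $JN$ whose distortion vanishes as $N\to\infty$. Let $S_j$ and $V_j$ be the bits carried by the first and last pipes in slot $j$. Each has at most $NR+1$ bits. The rate-distortion converse gives $I(U^L;V^J)\ge JNR-o(N)$, and so $I(U^L;V^j)\ge jNR-o(N)$ for every $j$. By causality, $U^L\to S^j\to Y^{jN}\to V^j$ is a Markov chain. Thus $I(S^j;Y^{jN})\ge jNR-o(N)$, whereas $H(S^j)\le j(NR+1)$. Consequently
\[
H(S_j|S^{j-1})\ge NR-o(N),\qquad H(S_j|S^{j-1},Y^{jN})=o(N).
\]
The variable $-\log P(S_j|S^{j-1})$ exceeds $NR+1+x$ with probability at most $2^{-x}$, and its mean is at least $NR-o(N)$. Divided by $N$, it therefore tends to $R$ in probability. The nonnegative variable $-\log P(S_j|S^{j-1},Y^{jN})$ has mean $o(N)$. Hence
\begin{equation}\label{eq:dens}
\frac1N\log\frac{P(S_j|S^{j-1},Y^{jN})}{P(S_j|S^{j-1})}\longrightarrow R\quad\text{in probability.}
\end{equation}

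Let $R'<R''<R$, and build a random tree code of rate $R'$. For each message prefix $m^j$, draw a label from the conditional law of $S_j$ given the labels of $m^1,\ldots,m^{j-1}$, independently for different prefixes. Feed the labels along the true message path to the encoder of node $a$. Having decoded $M^{j-1}$, the receiver looks for the unique child whose label makes the expression in \eqref{eq:dens} exceed $R''$. The true child passes this test with probability tending to one. The label of any other child is conditionally independent of $Y^{jN}$ given $S^{j-1}$, so it passes with probability at most $2^{-NR''}$. By the union bound, some tree code has vanishing error probability. Every $R'<R$ is thus sustainable.

\medskip
\noindent ii. Choose $h$ and $\delta>0$ so that $R'=\limsup_nI_{n,g}(h)/((1+\delta)n)$ exceeds $R$. Take an integer $\rho\ge(h+1)/\delta$, and put $\kappa=h+\rho$. Nodes $a$ and $c$ both observe the source, and no other node observes anything. The edges are
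\begin{itemize}
\item the channel $W$ from $a$ to $b$;
\item ideal links from $b$ to $c$ and from $b$ to $z$;
\item a bit pipe of rate $\rho$ from $c$ to $z$;
\item if $g<\infty$, a path of $g-1$ ideal links from $b$ to $a$.
\end{itemize}
The ideal links will only forward outputs of $W$, so bit pipes of rate $\lceil\log|\Yc|\rceil$ suffice if $\Yc$ is finite. Node $z$ reconstructs the source in $\{0,1,?\}$. A correct bit costs $0$, the symbol $?$ costs $1$, and a wrong bit costs a large constant $\Lambda$.

In $\Nc'$, everything that $z$ sees is a function of the contents of the pipes of rates $R$ and $\rho$. For each $\hat u$, the weights $2^{-d(u,\hat u)}/(1+2^{-\Lambda})$ sum over $u$ to at most one. Hence $H(U_k|\hat U_k)\le\E d(U_k,\hat U_k)+\log(1+2^{-\Lambda})$. A code with distortion $D$ therefore satisfies $\kappa(1-D-\log(1+2^{-\Lambda}))\le R+\rho$, that is,
\begin{equation}\label{eq:cut}
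D\ge\frac{h-R}{\kappa}-\log(1+2^{-\Lambda}).
\end{equation}

In $\Nc$, use block length $n'=n+1+\lceil\delta n\rceil$, and let $M$ be the first $nh$ source bits. Node $a$ sends $M$ with an encoder that attains $I_{n,g}(h)$ to within one bit, and then idles. The feedback path provides the required delay $g$. By time $n+1$, both $c$ and $z$ know $Y^n$. Node $c$ now describes $M$ given $Y^n$, in the spirit of the feedback schemes in \cite{OW}. It uses the shorter of a Shannon codeword and $M$ itself, with one more bit to indicate the choice. The length $\lambda$ of this description satisfies
\[
\lambda\le nh+1\le\rho\lceil\delta n\rceil,\qquad \E\lambda\le H(M|Y^n)+2\le nh-I_{n,g}(h)+3 .
\]
The description fits into the pipe after time $n+1$. Node $c$ fills the other $\rho n'-\lambda$ positions in the pipe with further source bits. Node $z$ thus learns $nh+\rho n'-\lambda$ of the $\kappa n'$ source bits, and outputs $?$ for the rest. The distortion is at most $(hn'-I_{n,g}(h)+3)/(\kappa n')$, which tends to $(h-R')/\kappa$ along a subsequence. For large $\Lambda$, this value violates \eqref{eq:cut}.
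\end{IEEEproof}

Theorems~\ref{thm:main} and~\ref{thm:tight}, together with $C(W)\le I_g(W)$, give the characterization.

\begin{corollary}\label{cor:iff}
For any channel $W$, any $0<R<\infty$ and any $g\in\{2,3,\ldots,\infty\}$, the following are equivalent.
\begin{itemize}
\item[i.] $C(W)=I_g(W)=R$.
\item[ii.] For every stationary source, every $\kappa$, and every network formed from bit pipes, ideal links and one copy of $W$ lying on no directed cycle shorter than $g$, replacing $W$ by a bit pipe of rate $R$ changes neither $\Dc^-$ nor $\Dc^+$.
\end{itemize}
\end{corollary}

The case $g=2$ places no restriction on the graph. By Theorem~\ref{thm:main}, any number of channels that satisfy condition i on their respective edges can be replaced at once.

\subsection{Examples}

In the first four examples, the value of $C(W)$ comes from a classical coding theorem applied in each slot, and the bound on $I_g(W)$ comes from the corresponding converse. We assume that the capacity is positive and finite.

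\emph{Memoryless channels.} Allow general alphabets and a constraint $\sum_tc(x_t)\le n\beta$, where $c\ge0$ and some letter costs less than $\beta$. Then $C(W)=I_2(W)=\sup\{I(X;Y):\E c(X)\le\beta\}$. Separation holds in every network and for every stationary source. This contains the theorem of \cite{JE10} and removes its mixing hypothesis.

\emph{Modulo-additive noise.} Let $Y_t=X_t+V_t$ in a finite group, where the noise is stationary and ergodic with entropy rate $\bar H$. Then $C(W)=I_2(W)=\log|\Xc|-\bar H$ \cite{Alajaji}. Separation again holds in every network. The Gilbert--Elliott channel is an instance.

\emph{Finite-state channels.} For an indecomposable finite-state channel, $C(W)=I_\infty(W)$ is the usual capacity \cite[Theorems~4.6.4 and~5.9.2]{Gallager}. Such a channel can be replaced on any edge that lies on no cycle.

\emph{Colored Gaussian noise.} Consider a power constraint and stationary Gaussian noise whose spectral density is bounded away from zero and infinity. Then $C(W)=I_\infty(W)$ is the water-filling capacity, and $I_2(W)\le\min\{C(W)+\frac12,\,2C(W)\}$ \cite{CP}. Separation is exact on edges that lie on no cycle. On each remaining edge it loses at most half a bit per use.

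\emph{A channel for which no cycle is harmless.} Let $V_t$ be a stationary symmetric binary Markov chain with flip probability in $(0,\frac12)$, revealed to the receiver as part of the output. In state $0$ the channel is a Z-channel with crossover probability $\frac12$, and in state $1$ it is the mirror image. Let $f(p)$ be the mutual information of the Z-channel when $\P(X=1)=p$. Concavity and the finite-state result give $C(W)=I_\infty(W)=f(\frac12)$. For finite $g$, follow \cite{Viswanathan} and send a one with probability $p$ or $1-p$ according to $V_{t-g}$. This gives $I_g(W)\ge\theta f(p)+(1-\theta)f(1-p)$, where $\theta=\P(V_t=V_{t-g})>\frac12$. Since $f'(\frac12)\ne0$, we have $I_g(W)>C(W)$. The channel is therefore equivalent to a bit pipe in acyclic networks, but Corollary~\ref{cor:iff} rules out such an equivalence for every finite $g$.

\subsection{Nonstationary sources}\label{sec:nonstat}

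Stacking needs stationarity, and so does the conclusion. The example below is based on pointer jumping, which was used to study rounds of communication in \cite{NW} and interactive channel capacity in \cite{KR}.

\begin{theorem}\label{thm:nonstat}
For every $\e>0$ and every integer $A\ge1$, there are an integer $k$, a three-node graph with two edges, and a source over countable alphabets with the following properties at $\kappa=1$ under Hamming distortion.
\begin{itemize}
\item[i.] If the edges are bit pipes of rate $k$, distortion zero is achieved at every block length.
\item[ii.] If the edges are suitable memoryless erasure channels of capacity $Ak$, every code has distortion at least $1-\e$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Let $k\ge6$ and $K=2^k$. Give each finite word $w$ over $\{1,\ldots,K\}$ an independent uniform label $F(w)\in\{1,\ldots,K\}$. Node $a$ owns the words of even length, and node $b$ owns those of odd length. Their $i$th source symbols list the labels of the words of length $i-1$ that they own. Let $w_0$ be the empty word, and obtain $w_i$ by appending $F(w_{i-1})$ to $w_{i-1}$. A third, isolated node observes $w_i$ as its $i$th symbol, and $b$ must reconstruct that source. The edges are $a\to b$ and $b\to a$.

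\medskip
\noindent i. At time $t$, the owner of $w_{t-1}$ sends its label. Both nodes then know $w_t$.

\medskip
\noindent ii. Let $1/p$ be an integer. Each channel takes $Ak/p$ bits and delivers them with probability $p$, so its capacity is $Ak$. Fix a code of length $n$, and consider only the labels of words shorter than $n$. Let $F_a$ and $F_b$ be the labels owned by the two nodes. List the $2n$ channel outputs in time order, with $a\to b$ first at each time, and let $\Pi_j$ be the first $j$ entries.

The likelihood of $\Pi_j$ is a function of $F_a$ times a function of $F_b$. So $F_a$ and $F_b$ are independent given $\Pi_j$, and the posterior law of a node's labels changes only at an unerased symbol sent by that node. Put $q_j(w,x)=\P(F(w)=x|\Pi_j)$. Let $\sigma(w)$ be the first $j$ with $q_j(w,F(w))\ge K^{-1/2}$, and call $w$ \emph{exposed} if such a $j$ exists. Otherwise put $\sigma(w)=\infty$. Let $p_w$ be the probability that $w$ is exposed.

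\emph{Few words are exposed.} If $F(w)$ and $\Pi_{2n}$ were independent with the same marginals, the exposure event would have probability at most $K^{-1/2}p_w$. This follows by summing over the value of $\sigma(w)$. Data processing gives $I(F(w);\Pi_{2n})\ge p_w(k/2-\log e)\ge p_wk/4$. The labels are independent, and $I(F_a,F_b;\Pi_{2n})\le2nAk$. Hence $\sum_wp_w\le8An$.

\emph{Few words on the path are exposed out of order.} Call $w$ \emph{premature} if it is exposed, it is one of the $w_i$, and it has a prefix $v$ owned by the other node with $\sigma(v)\ge\sigma(w)$. Suppose that $a$ owns $w$, and condition on $(F_a,\Pi_j)$ with $\sigma(w)=j$. Entry $j$ was sent by $a$, so the conditional law of $F_b$ is its posterior given $\Pi_{j-1}$. If $w$ is premature, some prefix $v$ owned by $b$ has $q_{j-1}(v,x_v)<K^{-1/2}$, where $x_v$ is the letter that follows $v$ in $w$. The first such $v$ is determined by $\Pi_{j-1}$, and $w$ can be on the path only if $F(v)=x_v$. Thus $w$ is premature with probability at most $K^{-1/2}p_w$. The same holds for words owned by $b$. The number $N_{\rm pre}$ of premature words therefore has mean at most $8AnK^{-1/2}$.

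\emph{A correct reconstruction needs many unerased symbols.} The estimate of $w_i$ is a function of $(F_b,\Pi_{2n})$. Condition on this pair. If a proper prefix $v$ of the estimate is owned by $a$ and has $q_{2n}(v,x_v)<K^{-1/2}$, then the estimate is correct with probability less than $K^{-1/2}$. So, outside an event of probability at most $K^{-1/2}$, a correct estimate implies that $w_r$ is exposed for every even $r<i$.

Suppose that all these words are exposed. If $r\ge2$ is even, $r<i$, and neither $w_r$ nor $w_{r-1}$ is premature, then
\[
\sigma(w_r)>\sigma(w_{r-1})>\sigma(w_{r'})\quad\text{for all even }r'<r .
\]
These values of $r$, together with $r=0$, correspond to distinct unerased symbols sent by $a$. If $N_a$ is the number of such symbols, then $i/2\le N_a+N_{\rm pre}$. As $\E N_a=pn$, the expected number of correct estimates is at most
\[
nK^{-1/2}+2\E(N_a+N_{\rm pre})\le n\big(2p+17AK^{-1/2}\big).
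\]
Taking $p$ small and $k$ large completes the proof.
\end{IEEEproof}

Three questions are not settled here. Theorem~\ref{thm:nonstat} uses countably infinite source alphabets, and we do not know whether the same gap occurs with finite ones. When $C(W)<I_g(W)$, we have found the best bit-pipe bounds valid for all networks, but not the region of each individual network. Finally, when $I_g(W)=0$ but the output depends on the input, Theorem~\ref{thm:main} bounds $W$ by every bit pipe of positive rate. Whether such an edge can simply be deleted is a form of the edge removal problem \cite{JEH}.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

\section*{Appendix A: Proof of Lemma~\ref{lem:ref}}

Write $g=g_e$. Consider any random variable $S$ and any admissible encoder $X_t=f_t(S,Y^{t-g})$. Let $P_s$ be the law of $Y^n$ given $S=s$, and let $\bar P$ be its marginal law. We first show that
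\begin{equation}\label{eq:rc}
\E\Delta(P_S\|\bar P)\le I_{n,g}(h)+1 .
\end{equation}
Draw independent copies $S_1,\ldots,S_T$ of $S$, and encode a uniform message $M$ by using $S_M$. For each realization of this codebook,
\[
I_{n,g}(h)\ge I(M;Y^n)=-\frac1T\sum_{i=1}^T\E_{P_{S_i}}\log\Big(\frac1T+\frac1T\sum_{j\ne i}\frac{dP_{S_j}}{dP_{S_i}}\Big).
\]
For $j\ne i$, the mean of $dP_{S_j}/dP_{S_i}$ over $S_j$ is the density of a measure dominated by $\bar P$. It is therefore at most $d\bar P/dP_{S_i}$. Averaging over the codebook and applying Jensen's inequality gives \eqref{eq:rc}.

Now let $\mu$ be the law of $U^L$. Put $c_0=I_{n,g}(h)+1$ and $c(u,Q)=\E_\xi\Delta(P_{u,\xi}\|Q)\ge0$. Starting from the set $F_0$ of all source blocks, we define sets $F_0\supseteq F_1\supseteq\cdots$ and laws $Q^{(1)},Q^{(2)},\ldots$ as follows. Apply \eqref{eq:rc} to $S=(u,\xi)$ with $u\sim\mu(\cdot|F_{i-1})$, and let $Q^{(i)}$ be the resulting output law. Set
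\[
F_i=\{u\in F_{i-1}:c(u,Q^{(i)})>(1+\eta)c_0\}.
\]
If $\mu(F_{i-1})=0$, choose $Q^{(i)}$ arbitrarily. Markov's inequality gives $\mu(F_i)\le(1+\eta)^{-i}$. Let $\gamma_e(u)$ be the first $i$ with $u\notin F_i$. Then $\E\gamma_e\le1+1/\eta\le2/\eta$. The mixture $Q=\sum_{i\ge1}2^{-i}Q^{(i)}$ satisfies $Q\ge2^{-i}Q^{(i)}$, so $\Delta(P\|Q)\le\Delta(P\|Q^{(i)})+i$ for every $P$. Taking $i=\gamma_e(u)$ proves the lemma.

We also record the consequence of \eqref{eq:rc} quoted in Section~\ref{sec:setup}. If $\Yc$ is finite and $h\ge\log|\Yc|$, then $\E[P_S(Y^n)/\bar P(Y^n)]\le|\Yc|^n\le T$. Hence
\[
I_{n,g}(h)\ge I(S;Y^n)-\E\log\Big(1+\frac{P_S(Y^n)}{T\bar P(Y^n)}\Big)\ge I(S;Y^n)-1 .
\]
For every such encoder, $I(S;Y^n)=\sum_tI(X^t;Y_t|Y^{t-1})$. Thus $I_{n,g}(h)$ is within one bit of the maximal directed information with feedback delay $g$.

\section*{Appendix B: Proof of Lemma~\ref{lem:censor}}

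Write $P=P_{u,\xi}$ and $\tau=\tau_e$. Under $P$, the input $X_t$ is a function of $Y^{t-1}$, and $Z_t$ is a nonnegative supermartingale with $Z_0=1$. Taking the Lebesgue decomposition one coordinate at a time gives $Z_n=dQ/dP$. Define
\[
V=\begin{cases}-\log Z_n,&\tau>n,\\ \log T,&\tau\le n.\end{cases}
\]
On $\{\tau>n\}$ we have $Z_n\ge1/T$, so $1-\log(1/T+Z_n)\ge V$. On $\{\tau\le n\}$, optional stopping and Jensen's inequality give
\[
\E\big[1-\log(1/T+Z_n)\,\big|\,Y^\tau\big]\ge1-\log(1/T+Z_\tau)\ge\log T=V .
\]
Therefore
\begin{equation}\label{eq:V}
\E V\le\Delta(P\|Q).
\end{equation}

Let $P'$ be the law of $Y^n$ after $Y_t$ is replaced by $\bot$ for all $t\ge\tau$. Let $Q'$ be the law generated by the kernels $Q'_t$, with $\bot$ absorbing. By the chain rule, the expected sum in the lemma equals $\KL(P'\|Q')$. Since $(1-1/n)^{-n}\le4$, the density $dP'/dQ'$ is at most $4/Z_n$ on $\{\tau>n\}$. On $\{\tau\le n\}$ it is at most $4n/Z_{\tau-1}\le4nT$. Hence $\KL(P'\|Q')\le\E V+2+\log n$, and \eqref{eq:V} gives the first claim. For the second,
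\[
nh\,\P(\tau\le n)=\E V+\E\big[\ind_{\tau>n}\log Z_n\big]\le\Delta(P\|Q)+\log(1+\E Z_n)\le\Delta(P\|Q)+1 .
\]

\end{document}
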